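\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\newtheorem*{ThmF}{Theorem F}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RL}{\mathcal{RL}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\uy}{\underline{y}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
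\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Singularities of Rees-like algebras: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The counterexamples of McCullough and Peeva to the Eisenbud--Goto conjecture are built from the Rees-like algebra $S[It,t^2]$ of an ideal $I$ in a polynomial ring $S$. Mantero, McCullough and Miller showed that its singular locus has one component for each minimal prime of $I$ and has codimension $\h(I)$. We deduce this, over any field, from the fact that $z$ is not a square in a rational function field $K(z)$. No Jacobian, conductor or tangent space is computed. We also reprove their five companion theorems, on standardization, the canonical module, smooth sections, seminormality and $F$-splitting. In particular, a single Koszul complex replaces the linkage computation of the canonical module.
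\end{abstract}

\maketitle

\section{Introduction}

Eisenbud and Goto \cite{EG} conjectured that a nondegenerate projective variety $Y$ over an algebraically closed field satisfies
\begin{equation}\label{EG}
\reg Y\le \deg Y-\codim Y+1 .
\end{equation}
McCullough and Peeva \cite{MP} disproved this in two steps. They pass from a homogeneous ideal $I\subset S=k[x_1,\dots,x_n]$ to its \emph{Rees-like algebra} $\RL(I)=S[It,t^2]\subset S[t]$, and then convert the weighted grading of this domain into a standard one.

The singularities that arise were described by Mantero, McCullough and Miller \cite{MMM}. Our purpose is a simpler proof of their main theorem, Theorem A below. We also prove the other five theorems of their introduction, keeping their lettering. None of our proofs relies on a result of \cite{MMM}. Throughout, $I$ is nonzero, proper and homogeneous.

\begin{ThmA}[Theorem \ref{sing}]
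Let $k$ be any field and $X=\Proj\RL(I)$. The irreducible components of $\Sing X$ correspond bijectively to the minimal primes of $I$, and
\[
\codim_X(\Sing X)=\h(I).
\]
\end{ThmA}

We know of three earlier routes to this statement. The proof in \cite{MMM} takes the equations of $\RL(I)$ from \cite{MP} and studies the minors of their Jacobian matrix using a theorem of Buchsbaum and Eisenbud. It needs characteristic zero or large characteristic. Second, $\RL(I)$ is one of the quadratic quotients of Rees algebras introduced by Barucci, D'Anna and Strazzanti. One can therefore detect singular points by combining their embedding dimension formula \cite[Proposition 2.3, Remark 2.4]{BDS} with the description of localizations in \cite[Proposition 1.4]{DS}.

The third route, due to K.~E.~Smith and recorded in \cite[Section 2]{MMM}, is the closest to ours. It identifies the normalization as $S[t]$, computes the conductor, and uses the fact that the conductor defines the non-normal locus. We keep Smith's idea that the singularities are failures of normality, but need none of these three steps. Instead we observe that $z=t^2$ is a square in the fraction field of $\RL(I)$, while it is not a square in the residue field at a generic point of $V(I)$. Smith's argument is already short, so the saving over it is modest. The savings in Theorems B, C and E are larger.

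The notion of a prime standardization was introduced in \cite{MMM}, building on the prime sequences of Ananyan and Hochster \cite{AH}. We write down one whose equations are monic in one set of variables and linear in another. This makes flatness and primeness visible without that theory.

\begin{ThmB}[Theorem \ref{std}]
Over any field, there is a prime standardization of $\RL(I)$ defining a nondegenerate projective variety $Y$ such that the components of $\Sing Y$ correspond bijectively to the minimal primes of $I$, and $\codim_Y(\Sing Y)=\h(I)$.
\end{ThmB}

The construction in \cite{MMM} gives this bijection only after components of large codimension are discarded; see Remark \ref{extra}.

The longest argument in \cite{MMM} computes the canonical module by linkage and Gr\"obner bases; see also \cite{MMM2}. It is remarked in \cite{MMM} that $S[t]$ is another Cohen--Macaulay module over $\RL(I)$. In fact the two modules are isomorphic, by the standard principle that canonical modules ignore changes in codimension two (cf.\ \cite{HH}). The resolution found in \cite{MMM} is then a Koszul complex.

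\begin{ThmC}[Theorem \ref{can}]
Let $k$ be any field and $\h(I)\ge2$. Then $\omega_{\RL(I)}\cong S[t]$. This module is maximal Cohen--Macaulay and has an explicit self-dual minimal free resolution.
\end{ThmC}

The next statement follows from Theorem B by the dimension count used in \cite{MMM}.

\begin{ThmD}[Theorem \ref{smooth}]
Let $\chr k=0$. The variety $Y$ has a smooth general section, in the sense of Section \ref{sec:smooth}, if and only if $S/I$ is Cohen--Macaulay. Every such section satisfies \eqref{EG}.
\end{ThmD}

For the last two results we compare a polynomial $b(t)$ with $b(-t)$, and apply a Frobenius splitting to $at^p$ for $a\in I$.

\begin{ThmE}[Theorem \ref{semi}]
Let $\chr k\ne2$. Then $I$ is radical if and only if $\RL(I)$ is seminormal, if and only if $\RL(I)$ is weakly normal.
\end{ThmE}

\begin{ThmF}[Theorem \ref{split}]
Let $\chr k=p>2$. Then $S/I$ is $F$-split if and only if $\RL(I)$ is $F$-split.
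\end{ThmF}

\section{The singular locus}

We first fix notation. Let $f_1,\dots,f_m$ be minimal homogeneous generators of $I$, of degrees $d_1,\dots,d_m$. Put $\m=(x_1,\dots,x_n)$, $z=t^2$ and
\[
R=\RL(I)=S[z]\oplus I[z]\,t .
\]
Thus $R$ consists of the polynomials in $S[t]$ whose odd coefficients lie in $I$. It is graded with $\deg t=1$. It is finite over $S[z]$, so $\dim R=n+1$.

Write $R=T/\PP$, where $T=S[y_1,\dots,y_m,z]$ and $y_i\mapsto f_it$. Then $\deg y_i=d_i+1$, $\deg z=2$ and $\h(\PP)=m$. We abbreviate $y_1,\dots,y_m$ to $\uy$.

A point is \emph{singular} if its local ring is not regular. Over a perfect field this is the condition tested by the Jacobian criterion. As in \cite{MMM}, the singular locus of the weighted projective variety $X=\Proj R$ means the subset defined by the singular locus of its affine cone $\Spec R$. Remark \ref{proj} treats the local rings of the scheme $X$ itself.

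If $\p\supseteq I$ is a prime of $S$, reducing coefficients modulo $\p$ maps $R$ onto $(S/\p)[z]$. The kernel is the prime ideal
\[
\p^*=\p[z]\oplus I[z]\,t=\p R+(f_1t,\dots,f_mt).
\]

\begin{Theorem}\label{sing}
A prime $P$ of $R$ is singular if and only if it contains $I$. If $\Min(I)=\{\p_1,\dots,\p_r\}$, the radical ideal of $T$ defining $\Sing X$ is
\[
J=\big(\p_1+(\uy)\big)\cap\dots\cap\big(\p_r+(\uy)\big).
\]
This intersection is irredundant, $\h(J)=m+\h(I)$, and $\codim_X(\Sing X)=\h(I)$.
\end{Theorem}

\begin{proof}
If some $f\in I$ lies outside $P$, then $R_P$ is a localization of $R[1/f]=S[1/f][t]$, and so is regular.

Suppose $I\subseteq P$, and put $\p=P\cap S$. Since $(f_it)^2=f_i^2z\in P$, we have $\p^*\subseteq P$. If $R_P$ were regular, it would be integrally closed, so it would contain $t=f_1t/f_1$, whose square is $z$. Then $t\in R_{\p^*}$, and $z$ would be a square in the residue field of $R_{\p^*}$. That field is $K(z)$ with $K=\Frac(S/\p)$, and its nonzero squares have even degree in $z$. Hence $R_P$ is not regular.

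It remains to list the components. We saw that a prime containing $I$ contains some $\p^*$, hence some $\p_i^*$. So the singular locus is $\bigcup_i V(\p_i^*)$, and there are no containments because $\p_i^*\cap S=\p_i$. The ring $R/\p_i^*=(S/\p_i)[z]$ has dimension $n+1-\h(\p_i)\ge1$. Therefore $\p_i^*$ defines a nonempty subvariety of $X$ of codimension $\h(\p_i)$. Its preimage in $T$ is $\p_i+(\uy)$, of height $m+\h(\p_i)$.
\end{proof}

\begin{Remark}
The reason given in \cite{MMM} for using Jacobians is that they also handle singular base rings. So do the first two paragraphs above. For a nonzero ideal $I$ of any Noetherian domain $S$, they show that $R_P$ is not normal when $I\subseteq P$, and is a localization of $S[t]$ otherwise. Thus $\Sing(\Spec R)$ is the preimage of $V(I)\cup\Sing(\Spec S)$.
\end{Remark}

\begin{Remark}\label{proj}
The non-regular locus of the scheme $\Proj R$ is the set described in Theorem \ref{sing}, with one exception: for $I=\m$ the scheme is regular.

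Indeed, $R[1/x_j]$ is a Laurent polynomial ring over its degree zero part, so the two notions agree wherever some $x_j\ne0$. The only other point of $X$ is $\m^*$. Setting $t=1$ identifies it with the origin of the chart $z\neq0$, whose coordinate ring is
\[
C=\bigoplus_{d\text{ even}}S_d\ \oplus\bigoplus_{d\text{ odd}}I_d\ \subseteq\ S .
\]
If $I=\m$, then $C=S$. Otherwise choose a linear form $\ell\notin I$ and a nonzero form $f\in I$ of odd degree. Then $\ell=\ell f/f\in\Frac C$ and $\ell^2\in C$. If $s\in C$ has nonzero constant term, the linear part of $s\ell$ is not in $I$, so $s\ell\notin C$. Hence $C$ is not normal at the origin.
\end{Remark}

\section{Standardizations}

A \emph{standardization} of $T$ is a flat graded $k$-algebra map $T\to U$ to a standard graded polynomial ring. It is \emph{prime} if every prime of $T$ extends to a prime of $U$. Tensoring a minimal graded free resolution with $U$ shows that a standardization preserves graded Betti numbers.

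\begin{Construction}\label{constr}
Put $y_0=z$, and let $e_i=\deg y_i\ge2$ for $0\le i\le m$. Let $U$ be obtained from $S$ by adjoining variables $x_0$, $c_i$ and $v_{ij}$ of degree one, for $0\le i\le m$ and $0\le j\le n$. Define a graded $S$-algebra map $T\to U$ by
\[
y_i\longmapsto c_i^{e_i}+\sum_{j=0}^n x_j^{e_i-1}v_{ij}.
\]
\end{Construction}

\begin{Lemma}\label{free}
The map $T\to U$ has the following properties.
\begin{enumerate}
\item $U$ is a free $T$-module.
\item For $1\le j\le n$, the ring $U[1/x_j]$ is a polynomial ring over $T[1/x_j]$.
\item If $P$ is a prime of $T$, then $PU$ is a prime of the same height that contracts to $P$ and does not contain $x_0$.
\end{enumerate}
In particular, $T\to U$ is a prime standardization.
\end{Lemma}

\begin{proof}
As a $T$-algebra, $U$ is the quotient of $T[x_0,\underline c,\underline v]$ by the $m+1$ relations
\[
c_i^{e_i}+\sum_{j=0}^n x_j^{e_i-1}v_{ij}-y_i .
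\]
The $i$-th relation is monic in $c_i$ and involves no other $c$. So $U$ is free over $T[x_0,\underline v]$, which gives (1).

Once $x_j$ is inverted, the $i$-th relation can be solved for $v_{ij}$. For $j\ge1$ this gives (2). For $j=0$ it shows that $U[1/x_0]$ is a polynomial ring over $T[x_0^{\pm1}]$.

Finally, $U/PU$ is free over $(T/P)[x_0,\underline v]$, so $x_0$ is a nonzerodivisor on it. Statement (3) may therefore be checked after inverting $x_0$, where it is the usual statement about polynomial and Laurent extensions.
\end{proof}

Set $W=U/\PP U=R\otimes_TU$ and $Y=\Proj W$.

\begin{Theorem}\label{std}
The scheme $Y$ is a nondegenerate projective variety. The irreducible components of $\Sing Y$ are defined by the distinct primes $\p^*W$ for $\p\in\Min(I)$, and $\p^*W$ has codimension $\h(\p)$. In particular, $\codim_Y(\Sing Y)=\h(I)$.
\end{Theorem}

\begin{proof}
The ideal $\PP U$ is prime by Lemma \ref{free}. It contains no nonzero linear form, because $T$ and $R$ agree in degrees at most one.

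Let $Q$ be a prime of $W$, lying over the prime $P$ of $R$. Suppose $I\not\subseteq P$. Then $R_P$ is regular, and $x_j\notin P$ for some $j\ge1$ since $I\subseteq\m$. By Lemma \ref{free}(2), $W_Q$ is a localization of a polynomial ring over $R_P$, so it is regular.

Suppose $I\subseteq P$. Then $R_P$ is not regular. Regularity descends along flat local maps of Noetherian rings \cite[Theorem 23.7]{Mat}, so $W_Q$ is not regular either.

Thus $\Sing(\Spec W)$ is the union of the sets $V(\p^*W)$ for $\p\in\Min(I)$. By Lemma \ref{free}(3), the ideals $\p^*W$ are incomparable primes of codimension $(m+\h(\p))-m=\h(\p)$, and they do not contain $x_0$. Since $W$ is standard graded, they define the components of $\Sing Y$.
\end{proof}

\begin{Remark}\label{extra}
In \cite[Construction 3.7]{MMM}, each variable of $T$ is replaced by a form in its own set of new variables. That map is flat, and it is smooth off a closed set of height greater than $\dim T$. So the two cases above give $\codim_Y(\Sing Y)=\h(I)$ for that construction too.

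It does, however, create additional components. Since $\PP\subseteq(\uy,z)$, the extension of $\PP$ lies in the square of the ideal of the variables that replace $\uy$ and $z$. The variety is therefore singular along the whole linear space where those variables vanish, and this space does not lie over $V(I)$. The terms $x_j^{e_i-1}v_{ij}$ with $j\geq1$ in Construction \ref{constr} prevent this.
\end{Remark}

\section{Application: smooth sections}\label{sec:smooth}

Let $\chr k=0$. A \emph{general section} of $Y$ is its intersection $Y_r$ with $r$ general hyperplanes, where $0\le r<\depth W$. This is the range used in \cite{MMM}. In it the linear forms are a regular sequence on $W$, and the quotient has positive depth. Hence the quotient is the homogeneous coordinate ring of $Y_r$, and it has the same graded Betti numbers as $W$.

We quote three invariants from \cite[Theorem 1.6]{MP}. They depend only on graded Betti numbers, so they apply to $W$:
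\begin{equation}\label{inv}
\begin{gathered}
\pd_UW=\pd(S/I)+m-1,\qquad \deg Y=2\prod_i(d_i+1),\\
\reg W=\reg(S/I)+2+\sum_i d_i .
\end{gathered}
\end{equation}
For $m=1$ they are immediate from $\PP=(y_1^2-zf_1^2)$.

\begin{Theorem}\label{smooth}
Some general section of $Y$ is smooth if and only if $S/I$ is Cohen--Macaulay. In that case every general section satisfies \eqref{EG}.
\end{Theorem}

\begin{proof}
By Bertini's theorem, $Y_r$ is smooth away from $\Sing Y$. It is singular at any point of $\Sing Y$ that it contains, because a local ring that is regular modulo a regular sequence is itself regular. So $Y_r$ is smooth exactly when $r>\dim\Sing Y$. By Theorem \ref{std}, this means $\dim Y_r<\h(I)$. The least value of $\dim Y_r$ is
\[
\dim W-\depth W=\pd_UW-m=\pd(S/I)-1 .
\]
Hence a smooth section exists exactly when $\pd(S/I)\le\h(I)$, that is, when $S/I$ is Cohen--Macaulay.

In that case a general Artinian reduction of $S/I$ is a quotient of an Artinian complete intersection whose degrees are the $\h(I)$ largest $d_i$. So $\reg(S/I)\le\sum_i(d_i-1)$, and \eqref{inv} gives
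\[
\reg W\le 2\Big(1+\sum_i d_i\Big)-m\le2\prod_i(1+d_i)-m=\deg Y-\codim Y .
\]
This is \eqref{EG} for $Y$. Each $Y_r$ has the same regularity, degree and codimension as $Y$.
\end{proof}

\section{Seminormality, weak normality and Frobenius splitting}

We recall the definitions; see \cite{Vi}. An integral extension is \emph{weakly subintegral} if it is bijective on spectra and its residue field extensions are purely inseparable. It is \emph{subintegral} if moreover these field extensions are trivial. A domain is \emph{weakly normal} (respectively \emph{seminormal}) if it has no proper weakly subintegral (respectively subintegral) extension inside its normalization. The normalization of $R$ is $S[t]$, since this ring is normal and is integral and birational over $R$.

\begin{Theorem}\label{semi}
Let $\chr k\ne2$. The extension $R\subseteq\RL(\sqrt I)$ is subintegral and contains every weakly subintegral extension of $R$ in $S[t]$. Hence $R$ is seminormal if and only if it is weakly normal, if and only if $I$ is radical.
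\end{Theorem}

\begin{proof}
The two rings become equal when any nonzero element of $I$ is inverted. In both, the primes containing $I$ are the primes of the common quotient $(S/\sqrt I)[z]$. So the extension is subintegral.

Let $R\subseteq C\subseteq S[t]$ with $C$ weakly subintegral over $R$, and let $\p\in\Min(I)$. Consider the two homomorphisms
\[
C\longrightarrow\Frac\big((S/\p)[t]\big),\qquad b(t)\longmapsto b(\pm t)\bmod\p .
\]
They agree on $R$. Their kernels therefore lie over the same prime of $R$, and so coincide. The two induced embeddings of the residue field then agree on a subfield over which it is purely inseparable, so they are equal.

Thus $b(t)\equiv b(-t)$ modulo $\p$ for all $b\in C$ and all $\p\in\Min(I)$. Since $2$ is invertible, the odd coefficients of $b$ lie in $\sqrt I$. Hence $C\subseteq\RL(\sqrt I)$. The last assertion follows because $R=\RL(\sqrt I)$ exactly when $I=\sqrt I$.
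\end{proof}

A \emph{splitting} of a ring of characteristic $p$ is an additive endomorphism $\varphi$ with $\varphi(1)=1$ and $\varphi(a^pb)=a\varphi(b)$. A ring that has one is \emph{$F$-split}. The first half of the next proof follows \cite{MMM}. The second is a direct form of the familiar fact that splittings preserve conductors (cf.\ \cite[Section 1.2]{BK}).

\begin{Theorem}\label{split}
Let $\chr k=p>2$. Then $S/I$ is $F$-split if and only if $R$ is $F$-split.
\end{Theorem}

\begin{proof}
The ring $S$ is free over $S^p$ with a basis containing $1$. So a splitting of $S/I$ lifts to a splitting $\varphi$ of $S$ with $\varphi(I)\subseteq I$. The map
\[
\sum_i a_it^i\longmapsto\sum_j\varphi(a_{pj})\,t^j
\]
is a splitting of $S[t]$. It preserves $R$, because $pj$ is odd whenever $j$ is.

Conversely, let $\psi$ be a splitting of $R$, and define a splitting of $S$ by $\varphi(a)=\psi(a)|_{t=0}$. For $a\in I$ we have $at^p\in R$, and
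\[
f_1t\,\psi(a)=\psi(f_1^pt^pa)=f_1\,\psi(at^p).
\]
Hence $t\psi(a)\in R$. The coefficient of $t$ in this element is $\varphi(a)$, so $\varphi(a)\in I$. Thus $\varphi$ descends to a splitting of $S/I$.
\end{proof}

\section{The canonical module}

We suppress degree shifts, so that the canonical module of $R$ is $\omega_R=\Ext^m_T(R,T)$. Let $d_i^{\uy}$ and $d_i^{\underline f}$ be the differentials of the Koszul complexes over $T$ on $y_1,\dots,y_m$ and on $f_1,\dots,f_m$.

\begin{Theorem}\label{can}
Let $k$ be any field and $\h(I)\ge2$. Then $\omega_R\cong S[t]$, a maximal Cohen--Macaulay $R$-module. Its minimal $T$-free resolution $\mathbf D_\bullet$ is self-dual, with $\mathbf D_i=T^{2\binom mi}$ and differentials
\[
d_i^{\mathbf D}=\begin{bmatrix}d_i^{\uy}&d_i^{\underline f}\\[2pt] z\,d_i^{\underline f}&d_i^{\uy}\end{bmatrix}.
\]
In particular, $\Ext^m_T(\omega_R,T)\cong\omega_R$, the type of $R$ is $2$, and $\omega_R$ is the cokernel of
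\[
\mathsf M=\begin{bmatrix}y_1&\cdots&y_m&f_1&\cdots&f_m\\ zf_1&\cdots&zf_m&y_1&\cdots&y_m\end{bmatrix}.
\]
\end{Theorem}

\begin{proof}
Let $T'=S[\uy,t]$. Via $z=t^2$, this is a free $T$-module with basis $-t,\,1$. We have
\[
S[t]=T'/(y_1-f_1t,\dots,y_m-f_mt),
\]
and the $y_i-f_it$ form a regular sequence. Their Koszul complex $\mathbf D_\bullet$ over $T'$ is therefore a $T$-free resolution of $S[t]$. In the basis $-t,\,1$, multiplication by $y_i-f_it$ has matrix
\[
\begin{bmatrix}y_i&f_i\\ zf_i&y_i\end{bmatrix}.
\]
So the differentials are as stated. The resolution is minimal because all nonzero entries have positive degree.

The $T'$-module $\Hom_T(T',T)$ is free of rank one, generated by the map $a+bt\mapsto b$ for $a,b\in T$. Hence $\Hom_T(\mathbf D_\bullet,T)\cong\Hom_{T'}(\mathbf D_\bullet,T')$. Koszul complexes are self-dual, so $\mathbf D_\bullet$ is self-dual over $T$, and $\Ext^m_T(S[t],T)\cong S[t]$.

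Since $I\,S[t]\subseteq R$, the $T$-module $S[t]/R$ is killed by $IT+(\uy)$. This ideal has grade $m+\h(I)\ge m+2$, so $\Ext^i_T(S[t]/R,T)=0$ for $i\le m+1$. The long exact sequence of $\Ext$ for $0\to R\to S[t]\to S[t]/R\to0$ now gives
\[
\omega_R=\Ext^m_T(R,T)\cong\Ext^m_T(S[t],T)\cong S[t].
\]
This module is maximal Cohen--Macaulay because $x_1,\dots,x_n,z$ is a regular sequence on it.
\end{proof}

\end{document}
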